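\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,titlesec}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{question}[subsection]{Question}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{subsection}

\titleformat{\section}[block]{\filcenter\normalfont\large\bfseries}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{.5em}{}
\titlespacing*{\subsection}{0pt}{\topsep}{.5em}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
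\newcommand{\mP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\textbf{\Large SPECIAL FAMILIES OF SURFACES}
\vspace{4mm}

\textbf{\Large WITH PRESCRIBED INVARIANTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

{\small
\begin{quote}
\textbf{Abstract.} Moonen asked for which $q$ and $K^2$ there are infinitely many surfaces with $p_g=1$ whose $H^2$ is of CM type. He gave families of general type with $q=0$ and $K^2\leq 3$ whose periods are dense in a special subvariety of positive dimension. We construct such families for all possible invariants of non-positive signature, namely for $q=0$ and $1\leq K^2\leq 16$, and for $q=1$ and $2\leq K^2\leq 8$. Together with the rigidity of ball quotients, this answers the question for minimal surfaces in every case except $q=0$, $K^2=17$. That case remains open; we prove that bidouble covers cannot reach it.
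\medskip

\noindent
\textit{Mathematics Subject Classification:} 14J29, 14D07, 14G35
\end{quote}
}

\section{Introduction}

In \cite{Moonen}, Moonen carried Coleman's conjecture on Jacobians of CM type over to surfaces, in the following form.

\begin{question}
\label{question}
For which pairs $(q,K^2)$ are there infinitely many surfaces $S$ with $p_g=1$ and with these invariants whose Hodge structure $H^2(S,\mQ)$ is of CM type?
\end{question}

As in the examples of \cite{Moonen}, we take the question to be about minimal surfaces. The case $K^2=0$ is easy (Remark~\ref{rem:zero}). A minimal surface of general type with $p_g=1$ has $\chi=2-q\geq 1$ and $1\leq K^2\leq 9\chi$, and $K^2\geq 2$ if $q>0$; see \cite{BHPV}, Chapter~VII. This leaves twenty-six pairs, which we call \emph{admissible}:
\[
q=0,\quad 1\leq K^2\leq 18\qquad\text{and}\qquad q=1,\quad 2\leq K^2\leq 9\,.
\]

Theorem~A of \cite{Moonen} gives one hundred and fifty families whose periods are dense in a special subvariety of an orthogonal Shimura variety. Those of general type realize the pairs $(0,1)$, $(0,2)$ and $(0,3)$. The same paper gives a family for $(1,3)$, with constant period map. Our main result covers all twenty-three admissible pairs for which the signature $K^2-8\chi$ is non-positive.

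\begin{ThmA}
Suppose that $q=0$ and $1\leq k\leq 16$, or that $q=1$ and $2\leq k\leq 8$. There is a smooth projective family $S\to M$ of minimal surfaces of general type with $p_g=1$, irregularity $q$ and $K^2=k$, over a smooth connected base, such that the image of the period morphism is dense in a special subvariety of positive dimension. This dimension is $1$ for the pairs $(1,3)$ and $(1,7)$, and $2$ for the other pairs.

The points $\lambda\in M$ for which $H^2(S_\lambda,\mQ)$ is of CM type and $S_\lambda$ has maximal Picard number $h^{1,1}$ are analytically dense in $M$. They give infinitely many isomorphism classes of surfaces.
\end{ThmA}

Three admissible pairs remain. Two of them lie on the line $K^2=9\chi$, where there are only finitely many surfaces.

\begin{ThmB}
\textup{(i)} For an admissible pair other than $(0,17)$, there are infinitely many minimal surfaces as in \textup{Question~\ref{question}} if and only if $K^2<9\chi$.

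\textup{(ii)} A minimal surface with $p_g=1$, $q=0$ and $K^2=17$ is not birational to a Galois cover with group $(\mZ/2\mZ)^2$ of any surface.
\end{ThmB}

For irregular surfaces the answer is therefore complete. We have not been able to settle the pair $(0,17)$, and we do not know whether a minimal surface with these invariants exists at all.

\subsection{}
Our families are arranged so that the transcendental cohomology has dimension at most four. The period map then needs to have rank only one or two in order to dominate a special subvariety. For $q=0$ and $K^2\leq 15$ we use bidouble covers of rational surfaces that dominate the Kummer surface of a product of two elliptic curves. Triple points of the branch curve lower $K^2$ one step at a time, and they can be imposed while both elliptic curves stay general. For the other invariants we use quotients of products of curves. No computer calculations are needed.

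\subsection{}
Several of the surfaces we use are known. For $q=0$ and $K^2\leq 8$ they are of the kind studied by Todorov~\cite{Todorov} and Morrison~\cite{Morrison}, and a positive answer to Question~\ref{question} is implicit in that work. Regular surfaces isogenous to a product with $K^2=16$ were classified by Gleissner~\cite{Gleissner}, and Bonfanti~\cite{Bonfanti} expressed their cohomology in terms of two elliptic curves. Product-quotients with $p_g=q=1$ have been classified in work of Polizzi, Carnovale and Mistretta (\cite{CP}, \cite{Polizzi09}, \cite{MP}), and the surfaces we use for the pair $(1,7)$ are due to Cancian and Frapporti~\cite{CF}. Our contribution for $q=1$ is to select families with small transcendental cohomology and to determine the closures of their period images.

The examples with $9\leq K^2\leq 15$ are obtained by modifying the branch curves of the surfaces with $p_g=0$ of Burniat~\cite{Burniat} and Inoue~\cite{Inoue}. For the latter we use the description of Mendes Lopes and Pardini~\cite{MLP}. The use of triple points goes back to Burniat; see also Catanese~\cite{Cat99}. Hodge structures of K3 type in abelian covers are studied by Garbagnati and Penegini~\cite{GP}, whose classification gives $p_g=1$ with $K^2\in\{1,2,4,8\}$, and, for covers of the plane, by Fallucca, Penegini and Ulivi~\cite{FPU}. We know of no earlier answer to Question~\ref{question} that covers the range $9\leq K^2\leq 15$.

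\begin{notation}
(a) All varieties are complex, and $\sim$ denotes linear equivalence. Special subvarieties are as in~\cite{MO}.

(b) If $f$ is a non-constant polynomial with simple roots, $C_f$ is the smooth projective curve $w^2=f(t)$. For two such polynomials, $Y(f,g)$ is a smooth projective model of $w^2=f(s)g(t)$.

(c) Our constructions depend algebraically on parameters in an irreducible variety. We describe the surface for general parameter values. Spreading out gives a smooth projective family of such surfaces over a smooth connected variety $M$ that is generically finite and dominant over the parameter space. This is the family we have in mind.
\end{notation}

\section{Recognizing special families}

\subsection{}
For a smooth projective surface $X$, let $T(X)\subset H^2(X,\mQ)$ be the orthogonal complement of the N\'eron-Severi group. It is the smallest Hodge substructure whose complexification contains $H^{2,0}(X)$, and it is a birational invariant. If a finite group $G$ acts on $X$ and $Y$ is a smooth model of $X/G$, then
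\begin{equation}
\label{eq:quot}
H^{i,0}(Y)\cong H^{i,0}(X)^G\qquad\text{and}\qquad T(Y)\cong T(X)^G\,.
\end{equation}

Let $S\to M$ be a smooth projective family of surfaces with $p_g=1$ over a smooth connected variety. Choose a polarization $\phi$ of its variation of Hodge structure on $H^2(S_\lambda,\mQ)(1)$. As in \cite{Moonen}, 2.1, we obtain a period morphism $\theta$ from $M$ to a Shimura variety for $\SO(\phi)$. We say that the family is \emph{special of dimension $d$} if the Zariski closure of $\theta(M)$ is a special subvariety of dimension~$d$.

\begin{proposition}
\label{prop:criterion}
Let $d\geq 1$ and suppose that $\dim\theta(M)\geq d$. Suppose also that for very general $\lambda$ one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $\dim_\mQ T(S_\lambda)\leq d+2$;
\item[\textup{(b)}] an imaginary quadratic field $E$ acts on the Hodge structure $T(S_\lambda)$, and $\dim_E T(S_\lambda)\leq d+1$.
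\end{itemize}
Then the family is special of dimension $d$. The points $\lambda$ for which $S_\lambda$ has maximal Picard number and $H^2(S_\lambda,\mQ)$ is of CM type are analytically dense. If the fibres are minimal of general type, these points give infinitely many isomorphism classes.
\end{proposition}

\begin{proof}
Choose a Hodge generic base point $0\in M$, and put $T=T(S_0)(1)$. Hodge classes and Hodge endomorphisms at $0$ remain Hodge under parallel transport. In case (a), the period map on the universal cover of $M$ therefore takes values in a connected component $\mathcal{D}$ of the period domain of $\SO(T)$. This domain has dimension $\dim T-2$.

In case (b), the adjoint involution induces complex conjugation on $E$ (see~\cite{Zarhin}). The period line stays in one eigenspace $T_\sigma\subset T_\mC$ for the action of $E$. So the period map takes values in the ball $\mathcal{D}\subset\mP(T_\sigma)$ associated with the unitary group of $T$, which has dimension $\dim_E T-1$.

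In both cases the image of $\mathcal{D}$ in the Shimura variety is an irreducible special subvariety $Z$ that contains $\theta(M)$ and has dimension at most $d$. Hence $\dim Z=d$ and $\theta(M)$ is dense in~$Z$.

A point of $\mathcal{D}$ determines a real plane in $T_\mR$. The points for which this plane is rational are dense: in case (a) because $\mathcal{D}$ is open in the Grassmannian of oriented planes, and in case (b) because $E$-lines are dense among the complex lines of $T_\mR\cong T_\sigma$. At such a point the transcendental part has dimension $2$. The Picard number is then maximal, and the Mumford-Tate group of $H^2(1)$ is contained in a form of $\SO(2)$, so it is a torus. The morphism $\theta\colon M\to Z$ is algebraic and dominant, hence open on a dense Zariski open subset. The inverse image of our dense set is therefore dense in~$M$.

For the last assertion, the map from $M$ to the moduli space of surfaces of general type is not constant, because $\theta$ is not. Its fibres are thus nowhere dense, and it takes infinitely many values on any dense subset.
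\end{proof}

\begin{corollary}
\label{cor:product}
Let $U$ and $U'$ be polarizable variations of $\mQ$-Hodge structure on $M$, of rank $2$ and of type $(1,0)+(0,1)$. Suppose that their joint local period map $(\tau,\tau')$ has rank $2$ somewhere, and that $T(S_\lambda)$ is isomorphic to a Hodge substructure of $U_\lambda\otimes U'_\lambda$ for every $\lambda$. Then the hypotheses of \textup{Proposition~\ref{prop:criterion}} hold with $d=2$.
\end{corollary}

\begin{proof}
Condition (a) is clear. Work in a small ball in $M$ on which $(\tau,\tau')$ is a submersion, and trivialize the local systems. Along a connected component of a fibre of the local period map of $S$, the Hodge structure $T(S_\lambda)$ is a fixed one, say $T$. For each $\lambda$ in this component, some $\mQ$-linear map $T\to\mQ^2\otimes\mQ^2$ sends $T^{2,0}$ onto the line spanned by $(1,\tau(\lambda))\otimes(1,\tau'(\lambda))$. There are only countably many such maps. So $(\tau,\tau')$ takes countably many values on the component, and is therefore constant on it. It follows that the fibres have codimension at least $2$, that is, $\dim\theta(M)\geq 2$.
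\end{proof}

\subsection{}
\label{ssec:Hurwitz}
We shall also need to know that certain pieces of the cohomology of a family of curves vary. Let $B$ be a closed oriented surface of genus $g$, and let $P\subset B$ be a finite set such that $B\setminus P$ has negative Euler characteristic. Fix a surjection from $\pi_1(B\setminus P)$ onto a finite group $G$, and let $g_p$ be the image of a loop around $p\in P$. Varying the complex structure of $(B,P)$ gives a family of $G$-covers $C\to B$ over a smooth connected variety $M$. The fundamental group of $M$ maps onto a subgroup of finite index in the mapping class group of~$(B,P)$.

For a non-trivial irreducible complex representation $V$ of $G$, put $U_V=\Hom_G(V,H^1(C,\mC))$. The Chevalley-Weil formula gives
\begin{equation}
\label{eq:CW}
\dim U_V=(2g-2)\dim V+\sum_{p\in P}\bigl(\dim V-\dim V^{g_p}\bigr)\,.
\end{equation}
It also gives $\dim U_V^{1,0}=\dim U_V^{0,1}$ if the eigenvalues of each $g_p$ on $V$, counted with multiplicity, are stable under complex conjugation.

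\begin{lemma}
\label{lem:twist}
Let $\gamma\subset B\setminus P$ be a simple closed curve with monodromy $h\in G$. Suppose that $V^h\neq 0$, and that $V^{G'}=0$ whenever $G'\subset G$ is the monodromy group of a component of $B\setminus(P\cup\gamma)$. Then $U_V^{1,0}$ is not a flat subbundle of $U_V$.
\end{lemma}

\begin{proof}
This is the usual Picard-Lefschetz argument. Orient $\gamma$, let $\gamma_1,\ldots,\gamma_m$ be the components of its inverse image in $C$, and let $\Lambda\subset H_1(C,\mC)$ be their span. Then $\Lambda$ is the quotient of the permutation representation $\mC[G/\langle h\rangle]$ by the span of the boundaries of the components of $C\setminus\bigcup\gamma_i$. The latter span is a quotient of a sum of representations $\mC[G/G']$. By Frobenius reciprocity, $V$ occurs in~$\Lambda$.

A suitable power of the Dehn twist along $\gamma$ comes from $\pi_1(M)$ and acts on $H_1(C)$ as $1+\nu$, where $\nu(x)=n\sum_i(x\cdot\gamma_i)\gamma_i$ and $n\neq 0$. Clearly $\nu^2=0$. On real classes we have $x\cdot\nu(x)=n\sum_i(x\cdot\gamma_i)^2$, so $\nu$ has kernel $\Lambda^\perp$ and image $\Lambda$. The monodromy of $U_V$ therefore contains a unipotent element other than the identity. If $U_V^{1,0}$ were flat, the monodromy would preserve the positive definite Hodge metric, which is impossible.
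\end{proof}

\section{Examples from bidouble covers}
\label{sec:bidouble}

\subsection{}
\label{ssec:data}
Let $W$ be a smooth rational surface. By \emph{branch data} on $W$ we mean three non-empty smooth curves $D_1,D_2,D_3$, possibly disconnected, that meet pairwise transversally, together with rational functions $h_1,h_2,h_3$ such that $h_i$ has odd order precisely along the components of $D-D_i$. Here $D=D_1+D_2+D_3$. The product $h_1h_2h_3$ is then a square. We allow points that lie on all three curves, and we write $j$ for the number of these \emph{triple points}.

Let $W'\to W$ be the blow-up of the triple points, with exceptional curves $\Gamma_1,\ldots,\Gamma_j$. Each $h_i$ has even order along these. The normalization $\pi\colon X\to W'$ of $W'$ in $\mC(W)(\sqrt{h_1},\sqrt{h_2})$ is thus a cover with group $(\mZ/2\mZ)^2$ branched along the strict transform of $D$. Over a crossing point it is locally given by $(x,y)\mapsto(x^2,y^2)$, so $X$ is smooth. (See \cite{Cat99} for the general theory.)

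Let $Y_i$ be a smooth model of $\mC(W)(\sqrt{h_i})$. Decomposing according to characters and using \eqref{eq:quot}, we find
\begin{equation}
\label{eq:split}
q(X)=\sum_i q(Y_i)\,,\qquad p_g(X)=\sum_i p_g(Y_i)\,,\qquad T(X)\cong\bigoplus_i T(Y_i)\,.
\end{equation}
These formulas hold for any biquadratic extension of the function field of a rational surface.

\subsection{}
\label{ssec:quotients}
Two observations will suffice to analyze the $Y_i$. First, suppose that the general fibre of some morphism $W\to\mP^1$ is a smooth rational curve that meets $D-D_i$ in two points. Then $Y_i$ is fibred in rational curves over $\mP^1$, so it is rational.

Second, $Y(f,g)$ is birational to the quotient of $C_f\times C_g$ by the product of the two hyperelliptic involutions. It has $q=0$, its geometric genus is the product of the genera of $C_f$ and $C_g$, and its transcendental part embeds in $H^1(C_f,\mQ)\otimes H^1(C_g,\mQ)$. In particular, $p_g=0$ if $f$ or $g$ has degree at most~$2$.

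\begin{proposition}
\label{prop:minimal}
Let $N$ be a sum of distinct smooth rational $(-2)$-curves that are connected components of $D$. Put
\[
L=2K_W+D-N\qquad\text{and}\qquad L'=L-\Gamma_1-\cdots-\Gamma_j\,,
\]
where we omit the pull-back to $W'$ from the notation. If $L'$ is nef and $L^2>j$, then $X$ is of general type and its minimal model has $K^2=L^2-j$.
\end{proposition}

\begin{proof}
The strict transform of $D$ is $D-3\sum\Gamma_i$, so the ramification formula gives $2K_X\sim\pi^*(L'+N)$. Each component of $N$ pulls back to $2(R+R')$, where $R$ and $R'$ are disjoint $(-1)$-curves. Let $c\colon X\to S$ contract all these curves. Then $2c^*K_S\sim\pi^*L'$. Hence $K_S$ is nef, and $K_S^2=(L')^2=L^2-j>0$.
\end{proof}

\begin{example}[$1\leq K^2\leq 8$]
\label{exa:small}
Take $W=\mP^1\times\mP^1$, with affine coordinates $s,t$. Let $f$ and $g$ be polynomials of degree $4$ with simple roots, and let $D_3$ be a smooth curve $Q(s,t)=0$ of bidegree $(2,2)$. Put
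\[
D_1=\{f(s)=0\}\,,\quad D_2=\{g(t)=0\}\,,\qquad h_1=g(t)Q\,,\quad h_2=f(s)Q\,,\quad h_3=f(s)g(t)\,.
\]
We claim that for $0\leq j\leq 7$ and general $f,g$ we can choose $Q$ so that these are branch data with exactly $j$ triple points.

Number the lines in $D_1+D_2$ as $\ell_0,\ldots,\ell_7$, the even indices being used for $D_1$, and put $P_i=\ell_{i-1}\cap\ell_i$. Consider the open set of line configurations for which $P_1,\ldots,P_j$ impose independent conditions on curves of bidegree $(2,2)$. Over this set, the curves through $P_1,\ldots,P_j$ form a projective bundle, and the requirements in the claim define an open subset of it. It therefore suffices to find one example in this bundle.

Embed an elliptic curve $D_3$ in $W$ by two pencils of degree $2$ whose difference is not torsion, and choose a general point $P_0\in D_3$. Inductively, let $\ell_i$ be the line through $P_i$ in the ruling prescribed by the parity of $i$, and write $\ell_i\cap D_3=\{P_i,P_{i+1}\}$. By our choices the points $P_i$ are all distinct. Keep $\ell_0,\ldots,\ell_j$, and replace the other lines by general ones. Then all eight lines are transversal to $D_3$, and the triple points are $P_1,\ldots,P_j$. These points impose independent conditions, because $\cO(2,2)$ has degree $8>j$ on $D_3$ and all its sections on $D_3$ extend to $W$. This proves the claim.

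We have $L\sim D_3$, so $L'$ is the class of an irreducible curve of self-intersection $8-j>0$. By Proposition~\ref{prop:minimal}, the minimal model $S$ has $K^2=8-j$. The two rulings show that $Y_1$ and $Y_2$ are rational, and $Y_3=Y(f,g)$. Hence $q(S)=0$ and $p_g(S)=1$, and $T(S)$ embeds in $H^1(C_f)\otimes H^1(C_g)$. As $f$ and $g$ are general, Corollary~\ref{cor:product} applies.
\end{example}

\begin{example}[$9\leq K^2\leq 12$]
\label{exa:Burniat}
Consider the torus with coordinates $t,y$, and put $z=t^2/y$. Let $W$ be its smooth toric compactification whose boundary curves have valuations
\[
\bigl(v(t),v(y)\bigr)=\pm(1,0)\,,\quad\pm(1,1)\,,\quad\pm(1,2)\,,\quad\pm(0,1)\,.
\]
Let $N_1,N_2$ be the curves given by $\pm(1,1)$, and $Z_1,Z_2$ those given by $\pm(0,1)$. These are four disjoint $(-2)$-curves, and they are the only curves along which $y$ has odd order.

The functions $t$, $y$ and $z$ define morphisms to $\mP^1$. For $a\in\mC^*$ their fibres $F_t(a)$, $F_y(a)$ and $F_z(a)$ are smooth rational curves, and we write $F_t,F_y,F_z$ for their classes. The curve $F_t(a)$ meets the boundary only in $Z_1$ and $Z_2$, transversally in one point of each. The curves $F_y(a)$ and $F_z(a)$ miss all four $(-2)$-curves. Fibres of different morphisms meet only in the torus, and they do so transversally. The zeros and poles of $y$ and $z$ add up to twice the boundary, so
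\[
F_y+F_z\sim -K_W\,.
\]

Choose general $b_1,b_2,c_1,c_2\in\mC^*$ and distinct $a_1,\ldots,a_4\in\mC^*$. Put $f(t)=\prod(t-a_i)$, $p(y)=(y-b_1)(y-b_2)$ and $r(z)=(z-c_1)(z-c_2)$. Then
\begin{align*}
D_1&=F_t(a_1)+\cdots+F_t(a_4)\,, & h_1&=y\,p(y)\,r(z)\,,\\
D_2&=F_y(b_1)+F_y(b_2)+Z_1+Z_2+N_1+N_2\,, & h_2&=f(t)\,r(z)\,,\\
D_3&=F_z(c_1)+F_z(c_2)\,, & h_3&=f(t)\,y\,p(y)
\end{align*}
are branch data. The intersection $D_2\cap D_3$ consists of eight points, at which $t$ takes the eight distinct values $\pm\sqrt{b_lc_m}$. Given $j$ with $0\leq j\leq 3$, take $a_1,\ldots,a_j$ among these values and take the other $a_i$ general. There are then exactly $j$ triple points.

With $N=N_1+N_2$ we get
\[
L\sim 4F_t+Z_1+Z_2\,,\qquad L^2=12\,.
\]
Let $\tilde F_i$ be the strict transform of $F_t(a_i)$, for $i\leq j$. Then $L'\sim\sum\tilde F_i+(4-j)F_t+Z_1+Z_2$. We have $L'\cdot\tilde F_i=1$ and $L'\cdot F_t=L'\cdot Z_i=2$. So $L'$ is nef, and the minimal model $S$ has $K^2=12-j$.

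Since $\mC(W)=\mC(t,y)=\mC(t,z)$, we have $Y_3=Y(f,yp)$ and $Y_2=Y(f,r)$. The function field of $Y_1$ is the biquadratic extension $\mC(y,z)(\sqrt{yz},\sqrt{h_1})$ of $\mC(y,z)$. Its quadratic subextensions give the surfaces $Y(y,z)$, $Y(yp,r)$ and $Y(p,zr)$. By \eqref{eq:split} and~\ref{ssec:quotients}, both $Y_1$ and $Y_2$ have $p_g=q=0$. Hence $q(S)=0$ and $p_g(S)=1$, and $T(S)$ embeds in $H^1(C_f)\otimes H^1(C_{yp})$.

The modulus of $C_{yp}$ is a non-constant function of $b_1/b_2$. The parameter $a_4$ is free, and varying it changes the modulus of $C_f$ but not that of $C_{yp}$. So Corollary~\ref{cor:product} applies.
\end{example}

\begin{example}[$13\leq K^2\leq 15$]
\label{exa:Inoue}
Let $W$ be the minimal resolution of the Cayley cubic, the closure in $\mP^3$ of
\begin{equation}
\label{eq:Cayley}
t_1^2+t_2^2+t_3^2-2t_1t_2t_3=1\,,\qquad\text{or equivalently}\qquad (t_3-t_1t_2)^2=(t_1^2-1)(t_2^2-1)\,.
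\end{equation}
The cubic has four nodes, at the points $(\pm1,\pm1,\pm1)$ whose coordinates have product $1$. Let $N_1,N_2$ be the $(-2)$-curves over the nodes with $t_2=1$, and $N_3,N_4$ those over the nodes with $t_2=-1$. The hyperplane class $H\sim -K_W$ is nef, with $H^2=3$. The section at infinity is a triangle $\Delta_1+\Delta_2+\Delta_3$, where $\Delta_i$ is the line at infinity of the plane $t_i=0$.

The function $t_i$ defines a conic bundle $W\to\mP^1$, with fibre class $F_i\sim H-\Delta_i$. For $\{i,l,m\}=\{1,2,3\}$, its fibre at infinity is $\Delta_l+\Delta_m$, and
\[
H\cdot F_i=F_i\cdot F_l=F_i\cdot\Delta_i=2\,,\qquad F_i\cdot\Delta_l=0\,,\qquad F_1+F_2+F_3\sim 2H\,.
\]
The plane $t_2=1$ cuts the affine cubic in the double line $(t_1-t_3)^2=0$, so the zero divisor of $t_2-1$ is congruent to $N_1+N_2$ modulo $2$. In the same way, $t_2+1$ gives $N_3+N_4$.

For $a\neq\pm1$, the fibre $F_i(a)$ is a smooth conic. It meets $\Delta_i$ in two distinct points, and it misses the other two lines at infinity and the four $(-2)$-curves. By \eqref{eq:Cayley} and symmetry, two such conics from different bundles meet in two distinct affine points. All these intersections are therefore transversal.

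Choose general $b,c$ and distinct $a_1,\ldots,a_4\neq\pm1$, and put $f(t)=\prod(t-a_i)$. The above description of zeros and poles shows that
\begin{align*}
D_1&=\Delta_3+F_1(a_1)+\cdots+F_1(a_4)+N_3+N_4\,, & h_1&=(t_2-b)(t_2-1)(t_3-c)\,,\\
D_2&=\Delta_1+F_2(b)+N_1+N_2\,, & h_2&=f(t_1)(t_2+1)(t_3-c)\,,\\
D_3&=\Delta_2+F_3(c)\,, & h_3&=f(t_1)(t_2-b)(t_2^2-1)
\end{align*}
are branch data. (With two conics in $D_1$ instead of four, this is the branch curve of Inoue's surfaces as given in~\cite{MLP}.) At the two points of $F_2(b)\cap F_3(c)$, the function $t_1$ takes the distinct values $bc\pm\sqrt{(b^2-1)(c^2-1)}$, which are different from $\pm1$. Given $j$ with $0\leq j\leq 2$, take $a_1,\ldots,a_j$ among these values and take the other $a_i$ general. There are then exactly $j$ triple points.

With $N=N_1+\cdots+N_4$ we get
\[
L\sim -2H+H+4F_1+F_2+F_3\sim H+3F_1\,,\qquad L^2=15\,.
\]
Let $\tilde F_i$ now be the strict transform of $F_1(a_i)$, for $i\leq j$. Then $L'\sim H+(3-j)F_1+\sum\tilde F_i$. The first two terms are nef, and $L'\cdot\tilde F_i=1$. So $L'$ is nef, and the minimal model $S$ has $K^2=15-j$.

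We have $F_3\cdot(D_2+D_3)=2$ and $F_1\cdot(D_1+D_3)=2$, so $Y_1$ and $Y_2$ are rational. Put $g(t)=(t-b)(t^2-1)$. By \eqref{eq:Cayley}, the function field of $Y_3$ is a biquadratic extension of $\mC(t_1,t_2)$, whose quadratic subextensions give
\[
Y(t^2-1,\,t^2-1)\,,\qquad Y\bigl((t^2-1)f,\,t-b\bigr)\,,\qquad Y(f,g)\,.
\]
The first two have $p_g=q=0$. Hence $q(S)=0$ and $p_g(S)=1$, and $T(S)$ embeds in $H^1(C_f)\otimes H^1(C_g)$. The modulus of $C_g$ is a non-constant function of $b$, and $a_4$ is again a free parameter. So Corollary~\ref{cor:product} applies.
\end{example}

\section{Examples from products of curves}
\label{sec:products}

\subsection{}
Let a finite group $G$ act faithfully on curves $C$ and $C'$ of genera $g_C$ and $g_{C'}$, and let $S$ be the minimal resolution of $(C\times C')/G$. By \eqref{eq:quot}, $q(S)$ is the sum of the genera of $C/G$ and $C'/G$. The Hodge structure
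\[
H=\bigl[H^1(C,\mQ)\otimes H^1(C',\mQ)\bigr]^G
\]
contains $T(S)$ and has $h^{2,0}=p_g(S)$. Suppose that all singularities of the quotient are of type $A_1$, $A_2$ or $\frac13(1,1)$, and that there are $\mu$ of the last type. Each of those has a $(-3)$-curve of discrepancy $-\frac13$ as its resolution, so
\begin{equation}
\label{eq:K2}
K_S^2=\frac{8(g_C-1)(g_{C'}-1)}{|G|}-\frac{\mu}{3}\,.
\end{equation}

\begin{example}[$q=0$, $K^2=16$]
\label{exa:16}
Let $G=(\mZ/2\mZ)^3$, with basis $e_1,e_2,e_3$, and put
\[
e_1'=e_1+e_2\,,\qquad e_2'=e_1+e_3\,,\qquad e_3'=e_1+e_2+e_3\,.
\]
Let $C\to\mP^1$ be a $G$-cover with six branch points and local monodromies $e_1,e_1,e_2,e_2,e_3,e_3$. Define $C'$ in the same way, using the $e_i'$. Both curves have genus $5$, and $G$ acts freely on $C\times C'$. So $S$ is minimal of general type, with $q=0$ and $K^2=16$.

Let $\psi\colon G\to\mZ/2\mZ$ be a non-zero homomorphism. The genus of $C/\ker\psi$ is one less than the number of non-zero values $\psi(e_i)$, and likewise for $C'$ and the $e_i'$. The $\psi$ for which $C/\ker\psi$ is not rational are the following.
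\[
\begin{array}{c|cccc}
\bigl(\psi(e_i)\bigr)_i & (1,1,0) & (1,0,1) & (0,1,1) & (1,1,1)\\
\hline
\bigl(\psi(e_i')\bigr)_i & (0,1,0) & (1,0,0) & (1,1,0) & (0,0,1)
\end{array}
\]
Only the third contributes to $H$. Thus $H$ is the tensor product of the $H^1$ of two elliptic curves, each branched over four points that can be chosen freely. Hence $p_g=1$, and Corollary~\ref{cor:product} applies.
\end{example}

\subsection{}
\label{ssec:groups}
We turn to $q=1$. Put $\zeta=\exp(2\pi i/3)$. Let $G\subset\mathrm{GL}_2(\mC)$ be generated by $s=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ and one of the matrices $r$ below, and let $V=\mC^2$ be its natural representation, which is irreducible. The commutator $c=srs^{-1}r^{-1}$ is diagonal and is inverted by $s$, so $\langle c\rangle$ is normal in $G$. Let $C$ be a $G$-cover of an elliptic curve $B$, branched over one point, with monodromies $s$ and $r$ along the standard generators of the fundamental group. The local monodromy at the branch point generates $\langle c\rangle$.
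\[
\begin{array}{c|c|c|c}
r & |G| & c & g_C\\
\hline
\diag(\zeta,\zeta^2) & 6 & \diag(\zeta,\zeta^2) & 3\\
\diag(i,-i) & 8 & \diag(-1,-1) & 3\\
\diag(\zeta,-\zeta^2) & 24 & \diag(-\zeta,-\zeta^2) & 11
\end{array}
\]
By \ref{ssec:Hurwitz}, the spaces $U_V$ and $U_{\bar V}$ of $C$ have dimension $2$ and Hodge numbers $1,1$. Their Hodge filtrations are not flat when $B$ varies. Indeed, Lemma~\ref{lem:twist} applies to the standard generator with monodromy $s$, since $V^s\neq 0$ and $V^c=0$.

Let $C'$ be a $G$-cover of $\mP^1$ of genus at least $2$. Then $q(S)=1$. The singular points of $(C\times C')/G$ lie over the branch point of $B$. A branch point of $C'\to\mP^1$ with local monodromy $g$ contributes $|G|/|\langle c\rangle\langle g\rangle|$ points, each with local group $\langle c\rangle\cap\langle g\rangle$. If this group has order $2$, the points are of type $A_1$. If it has order $3$, half of them are of type $A_2$ and half of type $\frac13(1,1)$, because $s$ inverts the group and so exchanges the two rotation numbers at its fixed points on~$C'$.

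Any rational curve on $S$ lies in a fibre of $S\to B$. All fibres but one are isomorphic to $C'$. The remaining one consists of a central component $Z\cong C'/\langle c\rangle$ and exceptional curves of self-intersection at most $-2$. By \cite{Polizzi10}, Proposition~2.8, the number $-Z^2$ is the sum of a contribution $\frac12$, $\frac23$ or $\frac13$ for each point of type $A_1$, $A_2$ or $\frac13(1,1)$, respectively. So $S$ is minimal unless $Z$ is rational and $Z^2=-1$. If $S$ is minimal, $p_g=1$ and $K^2>0$, then $S$ is of general type.

\begin{example}[$q=1$, $K^2=2,4,5,6,8$]
\label{exa:dihedral}
Take one of the first two groups in~\ref{ssec:groups}, so that $G$ is dihedral of order $2n$ with $n=3$ or $4$. Consider the two sequences
\[
(rs,\,rs,\,s)\qquad\text{and}\qquad(r,\,r^{-1}s)\,.
\]
Each generates $G$ and has product $s$. For $m\in\{0,1,2\}$, concatenate $2-m$ copies of the first with $m$ copies of the second, and let $C'\to\mP^1$ be the cover with these local monodromies. The Hurwitz formula gives $g_{C'}-1=n-m$.

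Only the $m$ branch points with monodromy $r$ give singularities. Each gives one point of type $A_2$ and one of type $\frac13(1,1)$ if $n=3$, and two of type $A_1$ if $n=4$. By \eqref{eq:K2},
\[
K_S^2=8-3m\quad(n=3)\,,\qquad K_S^2=8-2m\quad(n=4)\,.
\]
In both cases $Z^2=-m$. If $m=1$, then $Z$ covers $C'/\langle r\rangle$, which is a double cover of $\mP^1$ with four branch points. So $Z$ is not rational in that case, and $S$ is always minimal.

The trivial character does not occur in $H^1(C')$. By \eqref{eq:CW}, the other characters of degree one do not occur in $H^1(C)$. The only remaining irreducible representation is $V$, which is self-dual and defined over $\mQ$. Hence $H=U_V\otimes U'_V$, where $U'_V$ is the space associated with $C'$, and both factors are rational Hodge structures of weight one. Formula \eqref{eq:CW} gives $\dim U'_V=-4+3+3=2$, so $p_g(S)=1$.

Apply Lemma~\ref{lem:twist} to a curve in $\mP^1$ that separates the two blocks of branch points. Its monodromy is $s$, and both sides have monodromy group $G$. So $U'_V$ is non-constant, and we know the same for $U_V$. As $C$ and $C'$ vary independently, Corollary~\ref{cor:product} applies.
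\end{example}

\begin{example}[$q=1$, $K^2=3$]
\label{exa:three}
Take the group of order $24$ in~\ref{ssec:groups}. Let $C'\to\mP^1$ have local monodromies $s$, $r$ and $(sr)^{-1}$. These have orders $2$, $6$ and $4$, so $g_{C'}=2$. We have
\[
\langle c\rangle\cap\langle s\rangle=\{1\}\,,\qquad\langle c\rangle\cap\langle r\rangle=\langle r^2\rangle\,,\qquad\langle c\rangle\cap\langle sr\rangle=\{\pm1\}\,.
\]
The singularities are thus one point of type $A_2$, one of type $\frac13(1,1)$ and two of type $A_1$. So $Z^2=-2$, the surface $S$ is minimal, and $K_S^2=\frac{80}{24}-\frac13=3$.

The character field of $V$ is $E=\mQ(\sqrt{-3})$, since $\tr(r)=\sqrt{-3}$. By \eqref{eq:CW}, both $V$ and $\bar V$ occur in $H^1(C',\mC)$ with multiplicity $-4+1+2+2=1$. Hence $H^1(C',\mC)=V\oplus\bar V$, and $H^{1,0}(C')$ is one of the two summands. The centre of $\mQ[G]$ acts on $H^1(C',\mQ)$ through $E$. This makes $H$ a Hodge structure with an action of $E$, such that $H_\mC\cong U_{\bar V}\oplus U_V$ and $\dim_E H=2$.

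The space $H^{2,0}$ is $U_V^{1,0}$ or $U_{\bar V}^{1,0}$. It is therefore a line, and it is not flat when $B$ varies. Thus $p_g(S)=1$, the period morphism is not constant, and Proposition~\ref{prop:criterion}(b) applies with $d=1$.
\end{example}

\begin{example}[$q=1$, $K^2=7$]
\label{exa:seven}
Here we use a group that exchanges the two factors. The surfaces, and the idea of the proof of minimality, are taken from~\cite{CF}.

Let $G^0=(\mZ/2\mZ)^2\times\mZ/3\mZ$, written multiplicatively, with generators $a,b,u$ of orders $2,2,3$. Let $\varphi$ be the automorphism that exchanges $a$ and $b$ and fixes $u$. Let $C$ be a $G^0$-cover of an elliptic curve, with two branch points of local monodromy $a$, and with monodromies $1$ and $bu$ along the standard generators. Then $g_C=7$. The maps
\[
g(x,y)=(gx,\varphi(g)y)\quad(g\in G^0)\qquad\text{and}\qquad\sigma(x,y)=(y,x)
\]
generate a group $G$ of order $24$ acting on $C\times C$. Put $S=(C\times C)/G$.

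The subgroup $G^0$ acts freely, since $a$ is the only non-trivial element with fixed points on $C$ and $\varphi(a)\neq a$. As $(g\sigma)^2=g\varphi(g)$, the only non-trivial elements of $G$ with fixed points are $\sigma$ and $ab\sigma$. They fix the diagonal and the graph of $ab$, which are disjoint. So $S$ is smooth. Let $R$ be the sum of these two curves and $\bar R\subset S$ its reduced image. On $C\times C$ we have $K^2=288$, $K\cdot R=48$ and $R^2=-24$. The pull-backs of $K_S$ and $\bar R$ are $K-R$ and $2R$, so
\[
K_S^2=7\,,\qquad K_S\cdot\bar R=6\,,\qquad\bar R^2=-4\,.
\]

Suppose $\Gamma\subset S$ is a $(-1)$-curve. The double cover $(C\times C)/G^0\to S$ is branched along $\bar R$, and its source contains no rational curves. So $\Gamma\not\subset\bar R$ and $\beta=\bar R\cdot\Gamma\geq 3$. The intersection matrix of $K_S,\bar R,\Gamma$ has determinant $68-12\beta-7\beta^2<0$, which contradicts the Hodge index theorem. Hence $S$ is minimal.

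For a character $\psi$ of $G^0$, let $H_\psi\subset H^1(C,\mC)$ be its eigenspace. By \ref{ssec:Hurwitz}, this has Hodge numbers $1,1$ if $\psi=1$ or $\psi(a)=-1$, and it is zero otherwise. The $G^0$-invariant $1$-forms come from the two copies of $H_1$, which $\sigma$ exchanges, so $q(S)=1$. Further,
\[
\bigl[H^1(C,\mC)\otimes H^1(C,\mC)\bigr]^{G^0}=\bigoplus_\psi H_\psi\otimes H_{\bar\psi\circ\varphi}\,,
\]
and the non-zero terms are those with $\psi=1$ or $\psi(a)=\psi(b)=-1$. These four characters are fixed by $\varphi$. The involution $\sigma$ acts by $x\otimes y\mapsto -y\otimes x$. For each of the two real characters, its invariants form a line of type $(1,1)$.

The other two characters, say $\psi$ and $\bar\psi$, have order $6$. The $\sigma$-invariants in their terms form a rational Hodge structure $H$ with
\[
H_\mC\cong H_\psi\otimes H_{\bar\psi}\,,\qquad H^{2,0}=H_\psi^{1,0}\otimes H_{\bar\psi}^{1,0}\,.
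\]
Thus $p_g(S)=1$, the surface is of general type, and $T(S)\subset H$. The projector of $H^1(C)$ onto $H_\psi\oplus H_{\bar\psi}$ is a rational and self-adjoint Hodge endomorphism. Viewed as a correspondence, it is a non-zero Hodge class in $H$. Hence $\dim T(S)\leq 3$.

Finally, Lemma~\ref{lem:twist} applies to $\psi$ and the standard generator with trivial monodromy, because $\psi(a)\neq 1$. So $H_\psi^{1,0}$ is not flat, and neither is $H^{2,0}$. Proposition~\ref{prop:criterion}(a) applies with $d=1$.
\end{example}

\subsection{}
\textit{Proof of Theorem~A.} The pairs with $q=0$ are covered by Examples~\ref{exa:small}, \ref{exa:Burniat}, \ref{exa:Inoue} and~\ref{exa:16}. Those with $q=1$ are covered by Examples~\ref{exa:dihedral}, \ref{exa:three} and~\ref{exa:seven}. In each case we have verified the hypotheses of Proposition~\ref{prop:criterion} with the stated value of $d$, and that proposition gives all the assertions. \qed

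\begin{remark}
\label{rem:zero}
A minimal surface with $p_g=1$ and $K^2=0$ has $\chi\geq 0$, so $q\leq 2$. All three values of $q$ occur in special families of dimension $2$. For $q=2$ and $q=0$, take products of two elliptic curves and their Kummer surfaces. For $q=1$, let $C$ be a double cover of an elliptic curve with two branch points, let $C'$ be an elliptic curve with the involution $-1$, and resolve $(C\times C')/(\mZ/2\mZ)$. This is a minimal elliptic surface over an elliptic curve, with two fibres of type $\mathrm{I}_0^*$. The anti-invariant part of $H^1(C)$ has rank $2$ and varies by Lemma~\ref{lem:twist}, so Corollary~\ref{cor:product} applies.
\end{remark}

\section{What happens when the signature is positive?}

The admissible pairs of positive signature are $(1,9)$, $(0,18)$ and $(0,17)$. The first two are dealt with by classical results. For the third we prove only a restriction on the automorphisms.

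\subsection{}
\textit{Proof of Theorem~B\textup{(i)}.} An admissible pair other than $(0,17)$ with $K^2<9\chi$ satisfies $K^2\leq 8\chi$, so Theorem~A applies to it.

A minimal surface of general type with $K^2=9\chi$ is a compact quotient of the complex $2$-ball, by results of Yau and Miyaoka (see~\cite{BHPV}). By Calabi and Vesentini~\cite{CV}, it has $H^1(S,T_S)=0$. The moduli space of surfaces of general type with given $K^2$ and $\chi$ is quasi-projective, by Gieseker~\cite{Gieseker}. In the present case it has dimension zero, so there are only finitely many such surfaces. \qed

\begin{proposition}
\label{prop:17}
Let $S$ be a minimal surface with $p_g=1$, $q=0$ and $K^2=17$. Then every involution of $S$ acts as $-1$ on $H^{2,0}(S)$.
\end{proposition}

\begin{proof}
By Noether's formula, the Euler number is $e(S)=7$, so the intersection form has signature $(3,2)$. Suppose an involution $\iota$ acts trivially on $H^{2,0}(S)$. It then acts trivially on the positive definite $3$-space spanned by $K_S$ and the real and imaginary parts of a holomorphic $2$-form. Let $H^-$ be the orthogonal complement of this space, and let $R$ be the divisorial part of the fixed locus. The equivariant signature theorem (\cite{AS}, Section~6) gives
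\[
R^2=3-\tr(\iota\mid H^-)\geq 1\,.
\]
As $K_S$ is nef and big, the Hodge index theorem gives $K_S\cdot R>0$.

The quotient $Y=S/\iota$ has only nodes, and $K_Y$ is effective because the $2$-form descends. For a normal projective surface with quotient singularities on which a multiple of $K_Y$ is effective, one has $K_Y^2\leq 3e_{\mathrm{orb}}(Y)$; see \cite{Langer}, Theorem~0.1. Here $e_{\mathrm{orb}}(Y)$ is $e(Y)$ minus half the number of nodes. We have
\[
2K_Y^2=(K_S-R)^2\,,\qquad 2e_{\mathrm{orb}}(Y)=e(S)+e(R)=7-K_S\cdot R-R^2\,.
\]
The inequality becomes $K_S\cdot R+4R^2\leq 4$, which is a contradiction.
\end{proof}

\subsection{}
\textit{Proof of Theorem~B\textup{(ii)}.} Birational automorphisms of a minimal surface of general type are regular. If $S$ were birational to such a cover, the group $(\mZ/2\mZ)^2$ would act faithfully on $S$. Its action on the line $H^{2,0}(S)$ has a non-trivial kernel, contrary to Proposition~\ref{prop:17}. \qed

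\appendix
\titleformat{\section}[block]{\filcenter\normalfont\large\bfseries}{Appendix~\thesection.}{.5em}{}
\section{Summary of the families}

The table lists the twenty-six admissible pairs. The column $d$ gives the dimension of the special subvariety that we obtain; we do not claim that it is the largest possible.

\begin{center}
\begin{tabular}{|c|c|l|c|l|}
\hline
$q$ & $K^2$ & Construction or status & $d$ & Reference\\
\hline
0 & $1,\ldots,8$ & bidouble cover of $\mP^1\times\mP^1$ & 2 & Example~\ref{exa:small}\\
0 & $9,\ldots,12$ & bidouble cover of a toric surface & 2 & Example~\ref{exa:Burniat}\\
0 & $13,14,15$ & bidouble cover of the Cayley cubic & 2 & Example~\ref{exa:Inoue}\\
0 & 16 & $(C\times C')/G$ with $G=(\mZ/2\mZ)^3$ & 2 & Example~\ref{exa:16}\\
0 & 17 & open & & Proposition~\ref{prop:17}\\
0 & 18 & only finitely many surfaces & & Theorem~B\\
\hline
1 & $2,5,8$ & $(C\times C')/G$ with $G$ dihedral of order 6 & 2 & Example~\ref{exa:dihedral}\\
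1 & $4,6$ & $(C\times C')/G$ with $G$ dihedral of order 8 & 2 & Example~\ref{exa:dihedral}\\
1 & 3 & $(C\times C')/G$ with $|G|=24$ & 1 & Example~\ref{exa:three}\\
1 & 7 & $(C\times C)/G$ with $G$ exchanging the factors & 1 & Example~\ref{exa:seven}\\
1 & 9 & only finitely many surfaces & & Theorem~B\\
\hline
\end{tabular}
\end{center}

\end{document}
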